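\documentclass[reqno,oneside]{amsart}
\usepackage{geometry}
\usepackage{mathtools}
\usepackage[bookmarks=true,colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\sign}{\operatorname{sign}}

\allowdisplaybreaks

\title[A short convergence proof for the Follow-the-Leader scheme]{A short convergence proof for the Follow-the-Leader scheme with non-monotone velocity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35L65, 35Q70, 65M12, 90B20}
\keywords{Scalar conservation laws, follow-the-leader models, non-monotone velocity, entropy dissipation}

\begin{document}

\begin{abstract}
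We give a short proof of Di Francesco's theorem that the follow-the-leader scheme for $\partial_t\rho+\partial_x(\rho v(\rho))=0$, with $v$ locally Lipschitz and possibly non-monotone, converges in $C([0,T];L^1(\R))$ to the entropy solution. The proof rests on one identity, the balance law for the particle density truncated at a level $k$. Tested with the constant $1$, it gives the maximum principle and the consistency of the scheme. Tested with a mollifier, it gives the convergence. No total variation estimate, time equi-continuity estimate or compactness argument is needed for the approximate solutions. As a result, the $BV$ and moment assumptions on the initial datum can be removed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The scalar conservation law
\begin{equation}\label{eq:CL}
\partial_t\rho+\partial_x f(\rho)=0,\qquad f(\rho)=\rho\,v(\rho),
\end{equation}
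describes a density that is transported with a speed determined by the density itself, as in the basic models of vehicular and pedestrian flow. Its Cauchy problem is well posed in the class of Kru\v{z}kov's entropy solutions \cite{kruzkov}.

A \emph{follow-the-leader} scheme approximates \eqref{eq:CL} by ordered particles $x_0<\dots<x_N$, with mass $1/N$ between any two neighbors. If $v$ is decreasing, each particle moves with the speed given by the density in front of it. Convergence to the entropy solution in this case was proved by Di Francesco and Rosini \cite{DR}, and shorter proofs appeared in \cite{DFR} and, away from vacuum, in \cite{HR}. Rough data are treated in \cite{DR} under an additional condition on $v$; see also \cite{Storbugt}.

If $v$ is not monotone, one lets a particle move with the maximum of $v$ between the two adjacent densities when the density drops across it, and with the minimum when the density rises. Di Francesco \cite[Theorem 4.2]{DF} proved that this scheme converges for every locally Lipschitz $v$ and every $BV$ probability density with a finite moment of some positive order. His proof establishes a maximum principle, a total variation bound, time equi-continuity via a Wasserstein interpolation inequality, and tightness via moments. These give compactness, and a further computation identifies the limit.

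The same particle velocities were introduced earlier by {\O}rke \cite{Orke}, whose work is the closest to ours. He too proves a maximum principle and a total variation bound. He then shows that the particle density solves a continuity equation, derives an approximate entropy inequality, and bounds the $L^1$ error in terms of a flux residual. For $BV$ data and $f'$ Lipschitz this gives the convergence rate $1/2$. Rates for a related nonlocal particle scheme were obtained in \cite{MRS}.

In this paper we prove the theorem of \cite{DF} from a single computation. Write $\rho^N$ for the particle density and $a\wedge b=\min\{a,b\}$. For every $k\geq0$,
\begin{equation}\label{eq:intro_identity}
\partial_t(\rho^N\wedge k)+\partial_x\Big(f(\rho^N\wedge k)+e^N\mathbf 1_{\{\rho^N\leq k\}}\Big)=k\sum_{i}|\dot x_i-v(k)|\,\delta_{x_i},
\end{equation}
where $e^N$ is the flux residual and the sum runs over the particles across which $\rho^N$ jumps over the level $k$. An entropy inequality records only the sign of the right-hand side. We also use its size. The right-hand side is the rate at which mass passes below the level $k$, so its integral is at most the total mass $1$, whatever the number of particles. Hence most particles, most of the time, move at nearly the speed prescribed by the adjacent densities, and $e^N\to0$. This makes the total variation bound unnecessary. We then compare $\rho^N$ directly with the entropy solution, in a way that uses continuity in time only for fixed $N$.

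Several ingredients are borrowed. The residual $e^N$, and the inequality obtained by replacing the right-hand side of \eqref{eq:intro_identity} with zero, are in \cite{Orke}, written for the entropies $|\rho-k|$. Using entropy dissipation in place of a $BV$ bound is the idea behind the ``weak $BV$'' estimates for finite volume methods \cite{CGH,EGH}. The final comparison is a version of the doubling of variables of Kru\v{z}kov \cite{kruzkov} and Kuznetsov \cite{kuznetsov} (see also \cite{BP}), which we carry out in full. Our contribution is to reduce the whole proof to \eqref{eq:intro_identity}, and thereby to cover data of unbounded variation. We do not recover the rate $1/2$ of \cite{Orke}. The only result on conservation laws that we quote is the classical well-posedness theorem, which is also quoted in \cite{DF}.

Section \ref{sec:scheme} defines the scheme and proves \eqref{eq:intro_identity} and the maximum principle. Section \ref{sec:consistency} shows that the residual vanishes. The main result, Theorem \ref{thm:main}, is stated and proved in Section \ref{sec:entropy}.

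\section{The Follow-the-Leader model}\label{sec:scheme}

Our only assumption on the velocity is
\begin{itemize}
\item[(Vel)] $v:[0,+\infty)\to\R$ is locally Lipschitz continuous.
\end{itemize}
For $a,b\geq0$ set
\[
F(a,b)=\begin{cases}\max_{[b,a]}v&\text{if } b\leq a,\\[2pt] \min_{[a,b]}v&\text{if } a<b.\end{cases}
\]
Given $N\in\N$ and initial positions $x_0(0)<\dots<x_N(0)$, the scheme of \cite{DF} is
\begin{equation}\label{eq:FTL}
\dot x_i=F(R_i,R_{i+1})\qquad\text{for } i=0,\dots,N,
\end{equation}
where
\[
R_i=\frac1{N(x_i-x_{i-1})}\quad\text{for } i=1,\dots,N,\qquad R_0=R_{N+1}=0.
\]

\begin{lemma}\label{lem:lip}
The function $F$ is locally Lipschitz on $[0,+\infty)^2$.
\end{lemma}

The elementary proof is in the Appendix. By the Cauchy--Lipschitz theorem, \eqref{eq:FTL} has a unique maximal $C^1$ solution in the open set $\{x_0<\dots<x_N\}$. The associated probability density is
\begin{equation}\label{eq:density}
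\rho^N(t,\cdot)=\sum_{i=1}^NR_i(t)\mathbf 1_{I_i(t)},\qquad I_i=[x_{i-1},x_i).
\end{equation}
We define the \emph{residual} $e^N$ to be zero outside $[x_0,x_N)$, and
\begin{equation}\label{eq:residual}
e^N=R_i\big((1-\theta)\dot x_{i-1}+\theta\dot x_i-v(R_i)\big)\quad\text{at } x=(1-\theta)x_{i-1}+\theta x_i,\quad\theta\in[0,1).
\end{equation}
For $i=0,\dots,N$ and $k\geq0$ we also set
\[
J_i=\big[\min\{R_i,R_{i+1}\},\max\{R_i,R_{i+1}\}\big),\qquad D_i(t,k)=|\dot x_i(t)-v(k)|\,\mathbf 1_{J_i(t)}(k).
\]
The next lemma is the weak form of \eqref{eq:intro_identity}.

\begin{lemma}[Balance law for the truncated density]\label{lem:identity}
Let $k\geq0$ and $\varphi\in C^1(\R)$. On the interval of existence, $t\mapsto\int_\R(\rho^N\wedge k)\varphi\,dx$ is locally Lipschitz, and for a.e.\ $t$
\begin{equation}\label{eq:identity}
\frac d{dt}\int_\R(\rho^N\wedge k)\varphi\,dx=\int_\R f(\rho^N\wedge k)\varphi'\,dx+\int_{\{\rho^N\leq k\}}e^N\varphi'\,dx+k\sum_{i=0}^ND_i(t,k)\varphi(x_i).
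\end{equation}
\end{lemma}

\begin{proof}
Put $w_i=(\dot x_i-v(k))\varphi(x_i)$. Since $\int_{I_i}R_i\varphi\,dx=\frac1N\int_0^1\varphi((1-\theta)x_{i-1}+\theta x_i)\,d\theta$, we have
\begin{align*}
\frac d{dt}\int_{I_i}R_i\varphi\,dx&=\int_{I_i}\big(f(R_i)+e^N\big)\varphi'\,dx,\\
\frac d{dt}\int_{I_i}k\varphi\,dx&=k\dot x_i\varphi(x_i)-k\dot x_{i-1}\varphi(x_{i-1})=\int_{I_i}f(k)\varphi'\,dx+k(w_i-w_{i-1}).
\end{align*}
Two locally Lipschitz functions have the same derivative almost everywhere on the set where they coincide. Thus the derivative of the locally Lipschitz function $(R_i\wedge k)\int_{I_i}\varphi\,dx$ is given a.e.\ by the first line when $R_i\leq k$, and by the second when $R_i>k$. Summing over the cells, and recalling $f(0)=0$, we obtain the two integrals in \eqref{eq:identity} plus
\[
k\sum_{i=1}^N\chi_i(w_i-w_{i-1})=k\sum_{i=0}^N(\chi_i-\chi_{i+1})w_i,
\]
where $\chi_i=\mathbf 1_{\{R_i>k\}}$, so that $\chi_0=\chi_{N+1}=0$. If $R_{i+1}\leq k<R_i$, then $\chi_i-\chi_{i+1}=1$ and $\dot x_i\geq v(k)$ by the definition of $F$. If $R_i\leq k<R_{i+1}$, then $\chi_i-\chi_{i+1}=-1$ and $\dot x_i\leq v(k)$. Otherwise $k\notin J_i$ and $\chi_i=\chi_{i+1}$. In all cases $(\chi_i-\chi_{i+1})w_i=D_i(t,k)\varphi(x_i)$.
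\end{proof}

\begin{theorem}[Maximum principle and dissipation bound]\label{thm:MP}
Assume $\rho^N(0,\cdot)\leq M$. Then the solution of \eqref{eq:FTL} is global in time, $\rho^N\leq M$, and
\begin{equation}\label{eq:dissipation}
\int_0^{+\infty}\sum_{i=0}^ND_i(t,k)\,dt\leq\frac1k\qquad\text{for every } k>0.
\end{equation}
\end{theorem}

\begin{proof}
Take $\varphi=1$ in \eqref{eq:identity}. The function $m_k(t)=\int_\R\rho^N\wedge k\,dx$ has values in $[0,1]$ and satisfies $\dot m_k=k\sum_iD_i(t,k)\geq0$. Since $m_M(0)=1$, we get $m_M\equiv1$, that is, $\rho^N\leq M$. The particles therefore have bounded speed and stay at least $1/(NM)$ apart, so the solution is global. Integrating $\dot m_k$ in time gives \eqref{eq:dissipation}.
\end{proof}

\section{Consistency of the scheme}\label{sec:consistency}

The right-hand side of \eqref{eq:dissipation} does not depend on $N$, whereas each cell has mass $1/N$. Applying the bound to a finite grid of levels is enough to make the residual small.

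\begin{proposition}\label{prop:residual}
Assume $\rho^N(0,\cdot)\leq M$, and let $L$ be the Lipschitz constant of $v$ on $[0,M]$. Then, for every $T>0$,
\[
\|e^N\|_{L^1((0,T)\times\R)}\leq(2TL+M)\,N^{-1/3}.
\]
\end{proposition}

\begin{proof}
Let $\delta>0$ and let $G$ be the set of multiples of $\delta$ in $(0,M]$. We claim that
\[
d_i:=\max\big\{|\dot x_i-v(R_i)|,\,|\dot x_i-v(R_{i+1})|\big\}\leq L\delta+\sum_{k\in G}D_i(t,k).
\]
If $J_i$ meets $G$, each of $R_i$ and $R_{i+1}$ lies within $\delta$ of some $k\in G\cap J_i$, and the claim follows from the triangle inequality. If not, then $|R_i-R_{i+1}|\leq\delta$, and $d_i\leq L\delta$ because $\dot x_i$ is a value taken by $v$ between $R_i$ and $R_{i+1}$.

By \eqref{eq:residual}, $\int_{I_i}|e^N|\,dx\leq(d_{i-1}+d_i)/(2N)$. Hence, by the claim and \eqref{eq:dissipation},
\[
\|e^N\|_{L^1((0,T)\times\R)}\leq\frac1N\int_0^T\sum_{i=0}^Nd_i\,dt\leq2TL\delta+\frac1N\sum_{k\in G}\frac1k\leq2TL\delta+\frac M{N\delta^2}.
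\]
Choose $\delta=N^{-1/3}$.
\end{proof}

\section{Convergence to the entropy solution}\label{sec:entropy}

We extend $v$ by $v(0)$ to negative arguments. The choice of extension plays no role for nonnegative solutions.

\begin{definition}\label{def:entropy}
A function $\rho\in L^\infty((0,+\infty)\times\R)$ is an \emph{entropy solution} of \eqref{eq:CL} with datum $\rho_0$ if
\[
\int_0^{+\infty}\!\!\int_\R\Big[|\rho-k|\,\partial_t\psi+\sign(\rho-k)\big(f(\rho)-f(k)\big)\partial_x\psi\Big]dx\,dt+\int_\R|\rho_0-k|\,\psi(0,x)\,dx\geq0
\]
for all $k\in\R$ and all nonnegative $\psi\in C^1_c([0,+\infty)\times\R)$.
\end{definition}

We quote the classical well-posedness theorem; see \cite{kruzkov}, and \cite[Chapter 6]{bressan} for locally Lipschitz fluxes.

\begin{theorem}[Kru\v{z}kov]\label{thm:kruzkov}
Let $\rho_0\in L^1(\R)$ with $0\leq\rho_0\leq M$. There is a unique entropy solution $\rho$ with datum $\rho_0$. It solves \eqref{eq:CL} in the sense of distributions, belongs to $C([0,+\infty);L^1(\R))$, and satisfies $\rho(0,\cdot)=\rho_0$, $0\leq\rho\leq M$ and $\int_\R\rho(t,x)\,dx=\int_\R\rho_0\,dx$ for all $t\geq0$.
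\end{theorem}

Observe that
\[
2(r\wedge k)=r+k-|r-k|,\qquad 2f(r\wedge k)=f(r)+f(k)-\sign(r-k)\big(f(r)-f(k)\big).
\]
Subtracting the entropy inequality from the equation thus gives $\partial_t(\rho\wedge k)+\partial_xf(\rho\wedge k)\geq0$ in distributions. Since $\rho$ is continuous in time, this yields the counterpart of \eqref{eq:identity},
\begin{equation}\label{eq:exact}
\left[\int_\R(\rho\wedge k)\varphi\,dx\right]_{t=a}^{t=b}\geq\int_a^b\!\!\int_\R f(\rho\wedge k)\varphi'\,dx\,dt,
\end{equation}
for all $0\leq a\leq b$, $k\geq0$ and nonnegative $\varphi\in C^1_c(\R)$.

\begin{theorem}\label{thm:main}
Assume {\rm(Vel)} and let $\rho_0\in L^\infty(\R)$ be a probability density. For each $N$, let $\rho^N$ be given by \eqref{eq:FTL}--\eqref{eq:density}, and write $\rho_0^N=\rho^N(0,\cdot)$. Suppose that $\sup_N\|\rho_0^N\|_{L^\infty}<+\infty$ and that one of the following holds:
\begin{itemize}
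\item[(a)] $\rho^N_0\to\rho_0$ in $L^1(\R)$;
\item[(b)] $\sup_NTV[\rho_0^N]<+\infty$, and $\int_\R\varphi\rho_0^N\,dx\to\int_\R\varphi\rho_0\,dx$ for all $\varphi\in C_c(\R)$.
\end{itemize}
Then, for every $T>0$, $\rho^N$ converges in $C([0,T];L^1(\R))$ to the entropy solution $\rho$ with datum $\rho_0$.
\end{theorem}

In \cite{DF}, the datum $\rho_0$ is a $BV$ probability density with a finite moment, and the sampled densities are assumed to converge weakly to $\rho_0$, with $\|\rho_0^N\|_{L^\infty}\leq\|\rho_0\|_{L^\infty}$ and $TV[\rho_0^N]\leq TV[\rho_0]$. So case (b) contains \cite[Theorem 4.2]{DF}, for every sampling map admitted there.

\begin{proof}
\emph{Step 1: {\rm(b)} implies {\rm(a)}.} By Helly's theorem, every subsequence of $\rho_0^N$ has a further subsequence that converges almost everywhere, necessarily to $\rho_0$. Along it, since the masses are equal, $\|\rho_0^N-\rho_0\|_{L^1}=2\int_\R(\rho_0-\rho_0^N)^+dx\to0$ by dominated convergence.

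\smallskip
\emph{Step 2: comparison at fixed $N$.} Let $M$ be a common bound for $\rho_0$ and all the $\rho_0^N$. Fix $\varepsilon>0$ and a nonnegative $\omega\in C^1_c((-\varepsilon,\varepsilon))$ with $\int_\R\omega\,dx=1$. For $t,s\in[0,T]$ define
\begin{align*}
\Psi(t,s)&=\iint_{\R^2}\big(\rho^N(t,x)\wedge\rho(s,y)\big)\,\omega(x-y)\,dx\,dy,\\
Q(t,s)&=\iint_{\R^2}f\big(\rho^N(t,x)\wedge\rho(s,y)\big)\,\omega'(x-y)\,dx\,dy.
\end{align*}
Both $\rho^N$ and $\rho$ are continuous in time with values in $L^1(\R)$, and $f$ is Lipschitz on $[0,M]$ with $f(0)=0$. So $Q$ is finite and uniformly continuous on $[0,T]^2$.

Let $0\leq a\leq b\leq T$. Apply \eqref{eq:exact} with $k=\rho^N(a,x)$ and $\varphi=\omega(x-\cdot)$, and integrate in $x$:
\[
\Psi(a,b)-\Psi(a,a)\geq-\int_a^bQ(a,\tau)\,d\tau.
\]
Next integrate \eqref{eq:identity} over $[a,b]$ with $k=\rho(b,y)$ and $\varphi=\omega(\cdot-y)$, drop the nonnegative sum, and integrate in $y$:
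\[
\Psi(b,b)-\Psi(a,b)\geq\int_a^bQ(\tau,b)\,d\tau-\|\omega'\|_{L^1}\|e^N\|_{L^1((a,b)\times\R)}.
\]
Add these two inequalities and sum over the intervals $[a,b]$ of a partition of $[0,t]$. By uniform continuity, the differences $Q(\tau,b)-Q(a,\tau)$ tend to zero uniformly as the partition is refined. Therefore
\begin{equation}\label{eq:overlap}
\Psi(t,t)\geq\Psi(0,0)-\|\omega'\|_{L^1}\|e^N\|_{L^1((0,T)\times\R)}\qquad\text{for all } t\in[0,T].
\end{equation}

\smallskip
\emph{Step 3: conclusion.} Since both densities have unit mass,
\[
2-2\Psi(t,t)=\iint_{\R^2}|\rho^N(t,x)-\rho(t,y)|\,\omega(x-y)\,dx\,dy.
\]
This differs from $\|\rho^N(t,\cdot)-\rho(t,\cdot)\|_{L^1}$ by at most
\[
\mu(\varepsilon)=\sup_{t\in[0,T],\ |h|\leq\varepsilon}\|\rho(t,\cdot+h)-\rho(t,\cdot)\|_{L^1}.
\]
Hence \eqref{eq:overlap} and Proposition \ref{prop:residual} give
\[
\sup_{t\in[0,T]}\|\rho^N(t,\cdot)-\rho(t,\cdot)\|_{L^1}\leq\|\rho_0^N-\rho_0\|_{L^1}+2\mu(\varepsilon)+2\|\omega'\|_{L^1}(2TL+M)N^{-1/3}.
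\]
Let first $N\to+\infty$ and then $\varepsilon\to0$. We have $\mu(\varepsilon)\to0$ because translations are uniformly continuous on the compact subset $\{\rho(t,\cdot):t\in[0,T]\}$ of $L^1(\R)$.
\end{proof}

\begin{remark}
Case (a) covers every bounded, compactly supported probability density $\rho_0$ with the usual sampling, which divides the convex hull of the support into $N$ cells of mass $1/N$. Indeed, $\rho_0^N$ is then the cell average of $\rho_0$, so $\rho_0^N\leq\|\rho_0\|_{L^\infty}$. If $x$ is a Lebesgue point with $\rho_0(x)>0$, every one-sided neighborhood of $x$ has positive mass. The cell containing $x$ therefore shrinks to $x$, and $\rho_0^N(x)\to\rho_0(x)$. Thus $\|\rho_0^N-\rho_0\|_{L^1}=2\int_\R(\rho_0-\rho_0^N)^+dx\to0$.
\end{remark}

\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:lip}]
Let $L$ be the Lipschitz constant of $v$ on $[0,M]$. For each $\theta\in[0,1]$, the map $(a,b)\mapsto v((1-\theta)a+\theta b)$ is $L$-Lipschitz on $[0,M]^2$ for the maximum norm. So are the maximum and the minimum of these maps over $\theta$. The function $F$ equals the maximum on the closed triangle $\{b\leq a\}$ and the minimum on the closed triangle $\{a\leq b\}$. Cutting any segment that joins the two triangles at the diagonal, we see that $F$ is $L$-Lipschitz on $[0,M]^2$.
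\end{proof}

\end{document}
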